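\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\osc}{osc}

\title[Norm-variation via Abel means]{A short proof of norm-variation for triple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Durcik, Slav\'ikov\'a and Thiele that the ergodic averages of three commuting transformations have bounded $r$-variation in norm for $r>4$. The main tool is a van der Corput inequality for Abel means whose leading term telescopes. The argument also gives the endpoint jump estimate, and it applies to $n$ transformations with $r>2^{n-1}$.
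\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the following theorem of Durcik, Slav\'ikov\'a and Thiele \cite{DST}. For transformations $T_0,\dots,T_{n-1}$ of a space $X$ and a tuple $f=(f_0,\dots,f_{n-1})$ of functions on $X$, write
\[
M_N(f)(x)=\frac1N\sum_{i=0}^{N-1}\prod_{k=0}^{n-1}f_k(T_k^ix).
\]

\begin{theorem}\label{thm:main}
Let $r>4$. Suppose that $T_0,T_1,T_2$ are commuting measure preserving transformations of a $\sigma$-finite measure space $(X,\mathcal F,\mu)$, and that $\|f_0\|_8=\|f_1\|_8=\|f_2\|_4=1$. Then all positive integers $N_0<\dots<N_J$ satisfy
\[
\sum_{j=1}^J\|M_{N_j}(f)-M_{N_{j-1}}(f)\|_2^r\le C,
\]
where $C$ depends only on $r$.
\end{theorem}

Convergence in norm of $M_N(f)$ for arbitrary $n$ is a theorem of Tao \cite{Tao}, with later proofs by Austin \cite{Austin}, Host \cite{Host} and Walsh \cite{Walsh}. Bounds on the $2$-variation are due to Jones, Ostrovskii and Rosenblatt \cite{JOR} for $n=1$, and to Durcik, Kova\v{c}, \v{S}kreb and Thiele \cite{DKST} for $n=2$. Avigad and Rute \cite{AR} asked for variation bounds in general. After the case $n=3$ in \cite{DST}, van Doorn, Durcik, Roos, Slav\'ikov\'a and Thiele \cite{vDDRST} answered this question for all $n$ and $r>2^{n-1}$, in a blueprint that has been verified in Lean. They announce a shorter companion paper, which we have not seen. Both \cite{DST} and \cite{vDDRST} pass to Euclidean space, split the sharp cutoff into smooth pieces, and estimate singular Brascamp--Lieb forms with multi-parameter kernels.

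As in those papers, Theorem \ref{thm:main} comes from an estimate for a fixed number of jumps. We prove this estimate for all $n$, since the case $n=3$ already uses the inductive step twice. Put
\[
p_0=2^n,\qquad p_k=2^{n+1-k}\quad(1\le k<n).
\]
For $n=3$ these are the exponents $(8,8,4)$.

\begin{theorem}\label{thm:jumps}
Let $n\ge2$. Suppose that $T_0,\dots,T_{n-1}$ are commuting measure preserving transformations of a $\sigma$-finite measure space, and that $\|f_k\|_{p_k}=1$ for all $k$. Then all positive integers $N_0<\dots<N_J$ satisfy
\begin{equation}\label{eq:jumps}
\sum_{j=1}^J\|M_{N_j}(f)-M_{N_{j-1}}(f)\|_2^2\le CJ^{1-2^{2-n}},
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

This estimate is known from \cite{DKST}, \cite{DST} and \cite{vDDRST} for $n=2$, $n=3$ and general $n$, respectively. Our contribution is the proof. We do not improve the exponents.

Here is the plan for $n=3$. We measure how much a sequence oscillates between two scales $s$ and $t$ by comparing its Abel means at these scales. Let $O_4$ be the oscillation of $i\mapsto\prod_kf_k\circ T_k^i$. Let $O_3$ and $O_2$ be the averaged oscillations of the correlation sequences that arise after one and two van der Corput steps. We find bounded functions $E_1,E_2,E_3$ of the scale, called energies, such that
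\begin{align*}
O_4^2&\le E_3(s)-E_3(t)+CO_3,\\
O_3^2&\le E_2(s)-E_2(t)+CO_2,\\
O_2&\le E_1(s)-E_1(t).
\end{align*}
The energies telescope over $J$ consecutive pairs of scales. Reading upwards, we get $\sum O_2\lesssim1$, then $\sum O_3\lesssim J^{1/2}$ by Cauchy--Schwarz, and then $\sum O_4^2\lesssim J^{1/2}$. A summation by parts leads from Abel means back to $M_N$.

Abel means have two exact properties that do the work of the frequency decompositions in the earlier proofs. They are resolvents, so any two of them can be compared algebraically. Moreover, the inner product of two Abel means of a sequence is an average of Abel means of its correlations, by \eqref{eq:product} below. These properties give Lemma \ref{lem:abel} and Proposition \ref{prop:vdc}.

Several ideas are taken from earlier work. The use of van der Corput's inequality in Hilbert space for multiple averages goes back to Bergelson \cite{Bergelson}. The energy $E_1$ is built from finite-scale versions of Host's box seminorms \cite{Host}. Telescoping of box forms combined with positivity comes from Kova\v{c} \cite{Kovac}. Alternating this with Cauchy--Schwarz, at the price of a power of $J$, is the scheme of Durcik, Kova\v{c} and Thiele \cite{DKT}. It was adapted to jumps in \cite{DST,vDDRST}, and our energies are analogues of the prism and cube forms there. No estimate from these papers is used. The only outside tools are the spectral theorem for a unitary operator and the Fourier series of $|\sin x|$.

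Section \ref{sec:props} states four propositions and proves a lemma. The remaining sections work downwards from the theorems to Proposition \ref{prop:vdc}, and each can be read directly after Section \ref{sec:props}.

\section{Four propositions on oscillation in a window of scales}\label{sec:props}

Let $\N=\{0,1,2,\dots\}$. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $n$.

Let $u$ be a bounded sequence, indexed by $\N$, in a real Hilbert space, which may be $\R$. For $s>0$ put $q_s=s/(1+s)$, and define the difference and the \emph{Abel mean}
\[
Du(i)=u(i+1)-u(i),\qquad A_su(i)=\frac1{1+s}\sum_{a\in\N}q_s^a\,u(i+a).
\]
The coefficients of $A_s$ form a probability distribution with mean $s$. Summing the Neumann series gives
\begin{equation}\label{eq:resolvent}
A_s=(1-sD)^{-1},\qquad\text{hence}\qquad A_s-A_t=(s-t)DA_sA_t.
\end{equation}
A \emph{window} is a pair of real numbers $(s,t)$ with $1\le s\le t/2$. The \emph{oscillation} of $u$ in this window is
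\[
\osc_{s,t}(u)=\sup_{i\in\N}\frac{\|A_su(i)-A_tu(i)\|}{1+i/t}.
\]
We drop the subscripts when the window is fixed.

We also need the probability distributions on $\N$ given by
\[
w_s(0)=\frac1{1+2s},\qquad w_s(a)=\frac{2q_s^a}{1+2s}\quad(a\ge1).
\]
For a tuple $h=(h_l)\in\N^d$ and a window $(s,t)$, put
\[
w_s^\otimes(h)=\prod_lw_s(h_l),\qquad
W(h)=\int_0^1\prod_l\big(\lambda w_s(h_l)+(1-\lambda)w_t(h_l)\big)\,d\lambda .
\]
Thus $W$ is a probability distribution on $\N^d$, equal to $1$ on the empty tuple. Restricting to $\frac13\le\lambda\le\frac23$ for the lower bound, we have
\begin{equation}\label{eq:Wsize}
3^{-d-1}\prod_l(w_s+w_t)(h_l)\le W(h)\le\prod_l(w_s+w_t)(h_l).
\end{equation}
Let $h^l$ denote $h$ with the entry $h_l$ deleted. The fundamental theorem of calculus in $\lambda$ gives
\begin{equation}\label{eq:Wtel}
w_s^\otimes(h)-w_t^\otimes(h)=\sum_l(w_s-w_t)(h_l)\,W(h^l).
\end{equation}

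The first three propositions concern the setting of Theorem \ref{thm:jumps}, with real-valued $f_k$ and invertible $T_k$. Write $Tf=f\circ T$, and set
\[
U(i)=\prod_{k<n}T_k^if_k,\qquad T_n=\mathrm{id},\qquad S_{kl}=T_kT_l^{-1}.
\]
For a tuple $h=(h_l)_{l\in L}$ in $\N$ with $L\subset\{k+1,\dots,n\}$, let $f_{k,h}$ be the result of applying to $f_k$ the commuting operations
\[
F\mapsto F\cdot S_{kl}^{h_l}F,\qquad l\in L.
\]
It is a product of $2^{|L|}$ translates of $f_k$. For $2\le m\le n$ and $h=(h_m,\dots,h_n)$, define the scalar sequence
\[
c_h(i)=\int_X\prod_{k<m}T_k^if_{k,h}\,d\mu .
\]
The length of $h$ determines $m$. Since
\begin{equation}\label{eq:exponents}
\sum_{k<m}\frac1{p_k}=2^{m-n-1}\qquad(1\le m\le n),
\end{equation}
H\"older's inequality gives $\|U(i)\|_2\le1$ and $|c_h(i)|\le1$. Finally, put
\[
O_{n+1}(s,t)=\osc_{s,t}(U),\qquad
O_m(s,t)=\sum_{h\in\N^{n-m+1}}W(h)\osc_{s,t}(c_h)\quad(2\le m\le n).
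\]

The first proposition is the analogue of Theorem \ref{thm:jumps} for Abel means.

\begin{proposition}[consecutive windows; proved in Section \ref{sec:sum}]\label{prop:sum}
If $t_0\ge1$ and $t_j\ge2t_{j-1}$ for $1\le j\le J$, then
\[
\sum_{j=1}^J\osc_{t_{j-1},t_j}(U)^2\lesssim J^{1-2^{2-n}}.
\]
\end{proposition}

It follows from two estimates in a single window. The second has no square on its left-hand side, which saves one application of Cauchy--Schwarz.

\begin{proposition}[inductive step; proved in Section \ref{sec:step}]\label{prop:step}
For $2\le m\le n$ there is a function $E_m\colon[1,\infty)\to[-1,1]$ such that every window satisfies
\[
O_{m+1}(s,t)^2\le E_m(s)-E_m(t)+C\,O_m(s,t),
\]
where $C$ depends only on $n$.
\end{proposition}

\begin{proposition}[two functions; proved in Section \ref{sec:base}]\label{prop:base}
There is a function $E_1\colon[1,\infty)\to[-2,2]$ such that every window satisfies
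\[
O_2(s,t)\le E_1(s)-E_1(t).
\]
\end{proposition}

Both rest on the next inequality, which holds for arbitrary sequences.

\begin{proposition}[van der Corput for Abel means; proved in Section \ref{sec:vdc}]\label{prop:vdc}
Let $u$ be a bounded sequence in a real Hilbert space, and put $\Gamma_a(i)=\langle u(i),u(i+a)\rangle$. In every window $(s,t)$,
\[
\osc(u)^2\le\sum_{a\in\N}(w_s-w_t)(a)\,A_t\Gamma_a(0)+240\sum_{a\in\N}(w_s+w_t)(a)\osc(\Gamma_a).
\]
\end{proposition}

Lastly, we show that the oscillation controls all Abel means in the window.

\begin{lemma}\label{lem:abel}
Let $u$ be a bounded sequence in a real Hilbert space, and let $(s,t)$ be a window. For $s/3\le\gamma\le t$ and $i\in\N$,
\[
\|A_\gamma u(i)-A_tu(0)\|\le16\,(1+i/t)^2\osc(u).
\]
\end{lemma}

\begin{proof}
Put $g=A_su-A_tu$, so that $\|g(i)\|\le(1+i/t)\osc(u)$. By \eqref{eq:resolvent},
\begin{equation}\label{eq:g}
(s-t)DA_tu=(1-sD)g.
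\end{equation}
Sum this over $0,\dots,i-1$ and use $s\le t/2\le t-s$ to get
\[
\|A_tu(i)-A_tu(0)\|=\frac1{t-s}\Big\|\sum_{a<i}g(a)-s\big(g(i)-g(0)\big)\Big\|\le2(1+i/t)^2\osc(u).
\]
Next, \eqref{eq:resolvent} and \eqref{eq:g} give
\[
A_\gamma u-A_tu=\frac{t-\gamma}{t-s}(1-sD)A_\gamma g
=\frac{t-\gamma}{t-s}\Big(\frac s\gamma\,g+\Big(1-\frac s\gamma\Big)A_\gamma g\Big).
\]
The coefficients of $A_\gamma$ have mean $\gamma\le t$, so $\|A_\gamma g(i)\|\le2(1+i/t)\osc(u)$. Since $0<s/\gamma\le3$, we obtain $\|A_\gamma u(i)-A_tu(i)\|\le14(1+i/t)\osc(u)$. Add the two bounds.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:jumps} from Proposition \ref{prop:sum}}

We begin with Theorem \ref{thm:jumps}. By taking real and imaginary parts we may assume that the $f_k$ are real-valued. Suppose first that the $T_k$ are invertible, and abbreviate $M_N=M_N(f)=\frac1N\sum_{i<N}U(i)$.

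Consider one jump $N<N'$. Put
\[
\delta=1-N/N',\qquad s=\min(N,N'-N),\qquad t=N'.
\]
Then $(s,t)$ is a window and $\delta N\le s\le2\delta N$. The sequence $y=A_sU-A_tU(0)$ satisfies $\|y(i)\|_2\lesssim\osc_{s,t}(U)$ for $i\le t$, by Lemma \ref{lem:abel}. By \eqref{eq:resolvent} we have $U=A_tU(0)+y-sDy$, and therefore
\[
M_N=A_tU(0)+\frac1N\sum_{i<N}y(i)-\frac sN\big(y(N)-y(0)\big).
\]
The same formula holds with $N'$ in place of $N$. The uniform distributions on $\{0,\dots,N-1\}$ and $\{0,\dots,N'-1\}$ differ by $2\delta$ in $\ell^1$. Subtracting the two formulas thus gives
\begin{equation}\label{eq:onejump}
\|M_{N'}-M_N\|_2\lesssim\delta\,\osc_{s,t}(U).
\end{equation}

Let $\delta_j$ and $s_j$ be these parameters for the jump $N_{j-1}<N_j$. For $\kappa\in\N$ put
\[
I_\kappa=\{j:2^{-\kappa-1}<\delta_j\le2^{-\kappa}\},\qquad L_\kappa=(\kappa+2)2^{\kappa+1}.
\]
Each $j\in I_\kappa$ has $N_j\ge\exp(2^{-\kappa-1})N_{j-1}$. So if $j<j'$ belong to $I_\kappa$ and at least $L_\kappa$ elements of $I_\kappa$ lie strictly between them, then
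\[
s_{j'}\ge2^{-\kappa-1}N_{j'-1}\ge2^{-\kappa-1}e^{\kappa+2}N_j\ge2N_j.
\]
Split $I_\kappa$ into $L_\kappa+1$ subsets by taking every $(L_\kappa+1)$-th element. For each subset $\{j<j'<\cdots\}$, Proposition \ref{prop:sum} applies to the sequence $s_j,N_j,s_{j'},N_{j'},\dots$, which has at most $2J$ terms. With \eqref{eq:onejump} we conclude that
\[
\sum_{j=1}^J\|M_{N_j}-M_{N_{j-1}}\|_2^2\lesssim\sum_{\kappa\in\N}4^{-\kappa}(L_\kappa+1)\,J^{1-2^{2-n}}\lesssim J^{1-2^{2-n}}.
\]

This proves \eqref{eq:jumps} for invertible transformations, and in particular for the coordinate shifts on $\Z^n$. The general case follows by Calder\'on's transference argument \cite{Calderon}. Let $L$ be a positive integer. For $x\in X$ and $v\in\{0,\dots,L+N_J-1\}^n$, put
\[
T^v=T_0^{v_0}\cdots T_{n-1}^{v_{n-1}},\qquad F_k^x(v)=f_k(T^vx),
\]
and extend $F_k^x$ by zero to $\Z^n$. For $v\in\{0,\dots,L-1\}^n$ we have $M_{N_j}(F^x)(v)=M_{N_j}(f)(T^vx)$. Apply \eqref{eq:jumps} on $\Z^n$ in homogeneous form and integrate in $x$. H\"older's inequality with $\sum_k2/p_k=1$ gives
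\begin{align*}
L^n\sum_{j=1}^J\|M_{N_j}(f)-M_{N_{j-1}}(f)\|_2^2
&\lesssim J^{1-2^{2-n}}\int_X\prod_{k<n}\|F_k^x\|_{\ell^{p_k}}^2\,d\mu(x)\\
&\le J^{1-2^{2-n}}(L+N_J)^n.
\end{align*}
Dividing by $L^n$ and letting $L\to\infty$ proves Theorem \ref{thm:jumps}.

For Theorem \ref{thm:main}, arrange the numbers $\|M_{N_j}(f)-M_{N_{j-1}}(f)\|_2$ in decreasing order as $d_1\ge\dots\ge d_J$. The $b$ largest jumps have at most $2b$ endpoints, and they remain jumps between consecutive terms of the sequence of these endpoints. Applying \eqref{eq:jumps} to that sequence gives
\[
b\,d_b^2\lesssim b^{1-2^{2-n}},\qquad\text{that is,}\qquad d_b\lesssim b^{-1/2^{n-1}}.
\]
Hence $\sum_bd_b^r$ is bounded in terms of $n$ and $r$ whenever $r>2^{n-1}$. The case $n=3$ is Theorem \ref{thm:main}. \qed

\medskip
The Euclidean version \cite[Theorem 1.2]{DST}, with averages over intervals $[0,t_j]$, also follows. Apply Theorem \ref{thm:main} to the translations of $\R^3$ by $e_k/L$, with $N_j=\lceil Lt_j\rceil$. As $L\to\infty$, these Riemann sums converge in $L^2$ by continuity of translation.

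\section{Proof of Proposition \ref{prop:sum} using Propositions \ref{prop:step} and \ref{prop:base}}\label{sec:sum}

Put $\Sigma_m=\sum_{j=1}^JO_m(t_{j-1},t_j)$. Summing the two propositions over the windows $(t_{j-1},t_j)$ and telescoping, we get $\Sigma_2\le4$ and
\begin{equation}\label{eq:recursion}
\sum_{j=1}^JO_{m+1}(t_{j-1},t_j)^2\le2+C\Sigma_m\qquad(2\le m\le n).
\end{equation}
By Cauchy--Schwarz, $\Sigma_{m+1}\le J^{1/2}(2+C\Sigma_m)^{1/2}$. Induction gives $\Sigma_m\lesssim J^{1-2^{2-m}}$ for $2\le m\le n$. The claim is now the case $m=n$ of \eqref{eq:recursion}. \qed

\section{Proof of Proposition \ref{prop:step} using Proposition \ref{prop:vdc}}\label{sec:step}

Fix $m$, and let $h=(h_m,\dots,h_n)$ range over $\N^{n-m+1}$. Define
\[
E_m(s)=\sum_hw_s^\otimes(h)\,A_sc_h(0).
\]
Then $|E_m|\le1$. Fix a window $(s,t)$.

The sequence $c_h$ is a correlation sequence in each of the variables $h_l$. To see this, let $m\le l\le n$. For a tuple $h'$ indexed by $\{m,\dots,n\}\setminus\{l\}$, put
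\[
u_{l,h'}(i)=\prod_{k<m}S_{kl}^if_{k,h'}.
\]
By \eqref{eq:exponents} and H\"older's inequality, $\|u_{l,h'}(i)\|_2\le1$. Since $T_l$ preserves $\mu$,
\[
\langle u_{l,h^l}(i),u_{l,h^l}(i+h_l)\rangle=\int_X\prod_{k<m}S_{kl}^if_{k,h}\,d\mu=c_h(i).
\]
Apply Proposition \ref{prop:vdc} to $u_{l,h'}$, multiply by $W(h')$, and sum over $h'$ and $l$. Using \eqref{eq:Wtel} for the leading terms and \eqref{eq:Wsize} for the others, we obtain
\begin{equation}\label{eq:step}
\sum_{l=m}^n\sum_{h'}W(h')\osc(u_{l,h'})^2\le\sum_h(w_s^\otimes-w_t^\otimes)(h)\,A_tc_h(0)+C\,O_m(s,t).
\end{equation}

The sum on the right-hand side equals
\[
E_m(s)-E_m(t)+\sum_hw_s^\otimes(h)\big(A_tc_h(0)-A_sc_h(0)\big).
\]
The difference in parentheses is at most $\osc(c_h)$, and $w_s^\otimes\lesssim W$ by \eqref{eq:Wsize}. So the last sum is at most a constant times $O_m(s,t)$.

It remains to show that the term $l=m$ on the left-hand side of \eqref{eq:step} is at least $O_{m+1}(s,t)^2$. If $m=n$, then $h'$ is empty and $u_{n,h'}=U$, so equality holds. If $m<n$, then $h'=(h_{m+1},\dots,h_n)$, and the invariance of $\mu$ under $T_m$ gives
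\[
c_{h'}(i)=\langle u_{m,h'}(i),f_{m,h'}\rangle.
\]
We have $\|f_{m,h'}\|_2\le1$ because $p_m=2^{n-m+1}$. Hence $\osc(c_{h'})\le\osc(u_{m,h'})$, and Jensen's inequality for $W$ completes the proof. \qed

\section{Proof of Proposition \ref{prop:base} using Proposition \ref{prop:vdc}}\label{sec:base}

Let $h=(h_2,\dots,h_n)$, and write $S=S_{01}$. Then $f_{0,h}$ and $f_{1,h}$ lie in the unit ball of $L^2$, and $c_h(i)=\langle S^if_{0,h},f_{1,h}\rangle$. For $a\in\Z$ put
\[
B(a,h)=\sum_{k=0,1}\langle S^af_{k,h},f_{k,h}\rangle,
\]
so that $|B|\le2$. On the unit circle consider
\[
V_s(z)=\frac1{1+s|1-z|}=\sum_{a\in\Z}v_s(a)z^a.
\]
The coefficients $v_s$ form a probability distribution. Indeed, the Fourier series of $|\sin x|$ gives
\[
|1-z|=\frac4\pi\big(1-\nu(z)\big),\qquad \nu(z)=\sum_{a\ne0}\frac{z^a}{4a^2-1},\qquad\nu(1)=1.
\]
With $\sigma=4s/\pi$, it follows that $V_s=(1+\sigma)^{-1}\sum_{j\ge0}q_\sigma^j\nu^j$ is a convex combination of powers of $\nu$. We define
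\[
E_1(s)=\sum_{a,h}v_s(a)\,w_s^\otimes(h)\,B(a,h).
\]
Then $|E_1|\le2$. Fix a window $(s,t)$.

By \eqref{eq:resolvent}, we have $(A_s-A_t)c_h(i)=\langle S^i\rho(S)f_{0,h},f_{1,h}\rangle$, where
\[
\rho(z)=\frac{(t-s)(1-z)}{(1+s(1-z))(1+t(1-z))}.
\]
On the unit circle $\operatorname{Re}(1-z)\ge0$, so $|1+s(1-z)|\ge2^{-1/2}(1+s|1-z|)$, and likewise for $t$. Hence $|\rho|\le2(V_s-V_t)$. The spectral theorem for the unitary operator $S$ and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:spectral}
\osc(c_h)\le\frac12\sum_{k=0,1}\langle|\rho|(S)f_{k,h},f_{k,h}\rangle\le\sum_{a\in\Z}(v_s-v_t)(a)\,B(a,h).
\end{equation}

Next, fix $a$, an index $2\le l\le n$, and all entries of $h$ other than $h_l$. For $k=0,1$, the function $G=f_{k,h^l}\cdot S^af_{k,h^l}$ lies in $L^2$, and
\[
\langle S^af_{k,h},f_{k,h}\rangle=\langle G,S_{kl}^{h_l}G\rangle.
\]
The correlation sequences of $i\mapsto S_{kl}^iG$ are constant in $i$, so they have zero oscillation. Proposition \ref{prop:vdc} therefore gives
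\[
\sum_{h_l}(w_s-w_t)(h_l)\,B(a,h)\ge0.
\]
The weight $W$ is a convex combination of tensor products whose factors are $w_s$ or $w_t$. Exchanging one factor at a time, we get
\[
\sum_hw_t^\otimes(h)B(a,h)\le\sum_hW(h)B(a,h)\le\sum_hw_s^\otimes(h)B(a,h).
\]
Now sum \eqref{eq:spectral} against $W$. Use the upper bound in the term containing $v_s\ge0$, and the lower bound in the term containing $v_t\ge0$. The result is $O_2(s,t)\le E_1(s)-E_1(t)$. \qed

\section{Proof of Proposition \ref{prop:vdc} using Lemma \ref{lem:abel}}\label{sec:vdc}

For $\alpha,\beta\in\{s,t\}$ put
\[
\gamma=\frac{\alpha\beta}{1+\alpha+\beta},\qquad
w_{\alpha,\beta}=\frac{(1+2\alpha)w_\alpha+(1+2\beta)w_\beta}{2(1+\alpha+\beta)}.
\]
Then $q_\gamma=q_\alpha q_\beta$, and $s/3\le\gamma\le t$ because $s\ge1$. Expand the inner product of two Abel means, and group the pairs of summation indices by their minimum $b$ and their distance $a$. This gives
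\begin{align}
\langle A_\alpha u(i),A_\beta u(i)\rangle
&=\sum_{b\in\N}\frac{(q_\alpha q_\beta)^b}{(1+\alpha)(1+\beta)}\Big(\Gamma_0(i+b)+\sum_{a\ge1}(q_\alpha^a+q_\beta^a)\Gamma_a(i+b)\Big)\notag\\
&=\sum_{a\in\N}w_{\alpha,\beta}(a)\,A_\gamma\Gamma_a(i),\label{eq:product}
\end{align}
where we used $(1+\alpha)(1+\beta)=(1+\gamma)(1+\alpha+\beta)$. The weights satisfy $w_{\alpha,\alpha}=w_\alpha$, $w_{s,t}\le w_s+w_t$, and
\[
w_s-2w_{s,t}+w_t=\theta\,(w_s-w_t),\qquad\theta=\frac{t-s}{1+s+t}\in\big[\tfrac14,1\big].
\]

Denote the two sums in the proposition by
\[
P=\sum_a(w_s-w_t)(a)\,A_t\Gamma_a(0),\qquad R=\sum_a(w_s+w_t)(a)\osc(\Gamma_a).
\]
Expand $\|A_su(i)-A_tu(i)\|^2$ by \eqref{eq:product}, and replace each $A_\gamma\Gamma_a(i)$ by $A_t\Gamma_a(0)$. By Lemma \ref{lem:abel}, each replacement changes that quantity by at most $16(1+i/t)^2\osc(\Gamma_a)$. Therefore
\[
0\le\|A_su(i)-A_tu(i)\|^2\le\theta P+48\,(1+i/t)^2R.
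\]
Dividing by $(1+i/t)^2$ gives $\osc(u)^2\le\max(P,0)+48R$. The case $i=0$ gives $P\ge-192R$, so $\max(P,0)\le P+192R$. Hence $\osc(u)^2\le P+240R$. \qed

\begin{thebibliography}{99}

\bibitem{Austin} T. Austin, \emph{On the norm convergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 321--338.

\bibitem{AR} J. Avigad and J. Rute, \emph{Oscillation and the mean ergodic theorem for uniformly convex Banach spaces}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1009--1027.

\bibitem{Bergelson} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{Calderon} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

\bibitem{vDDRST} F. van Doorn, P. Durcik, J. Roos, L. Slav\'ikov\'a and C. Thiele, \emph{A blueprint for the formalization of norm-variation of multiple ergodic averages for commuting transformations}, arXiv:2608.27321 (2026).

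\bibitem{DKST} P. Durcik, V. Kova\v{c}, K. A. \v{S}kreb and C. Thiele, \emph{Norm variation of ergodic averages with respect to two commuting transformations}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 658--688.

\bibitem{DKT} P. Durcik, V. Kova\v{c} and C. Thiele, \emph{Power-type cancellation for the simplex Hilbert transform}, J. Anal. Math. \textbf{139} (2019), 67--82.

\bibitem{DST} P. Durcik, L. Slav\'ikov\'a and C. Thiele, \emph{Norm-variation of triple ergodic averages for commuting transformations}, Anal. PDE \textbf{19} (2026), 539--586; arXiv:2307.07372.

\bibitem{Host} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. \textbf{195} (2009), 31--49.

\bibitem{JOR} R. L. Jones, I. V. Ostrovskii and J. M. Rosenblatt, \emph{Square functions in ergodic theory}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 267--305.

\bibitem{Kovac} V. Kova\v{c}, \emph{Boundedness of the twisted paraproduct}, Rev. Mat. Iberoam. \textbf{28} (2012), 1143--1164.

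\bibitem{Tao} T. Tao, \emph{Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 657--688.

\bibitem{Walsh} M. N. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. (2) \textbf{175} (2012), 1667--1688.

\end{thebibliography}

\end{document}
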